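\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\hatC}{\widehat{C}}
\newcommand{\tildeC}{\widetilde{C}}
\newcommand{\Ne}{N_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Covariance Operator Estimation in Relative Error\\ via Phase-space Smoothing}
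\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many samples are needed to estimate a nonstationary covariance operator in relative error, that is, up to a factor $1\pm\eps$ in every direction where the variance exceeds a prescribed floor. We consider Gaussian processes with correlation lengthscale $\lambda$ whose statistics change over a lengthscale $\ell\ge\lambda$. The marginal variance and the power spectrum are unknown and may span arbitrarily many orders of magnitude. We find the minimax rate and show that it is attained by tapering and spatially averaging the sample covariance. Each sample is worth $(\ell/\lambda)^d$ local observations, and the floor enters only through the logarithm of an effective dimension. For weighted Mat\'ern models, where existing operator norm guarantees call for order $\log(1/\lambda)$ samples, a single sample path determines the entire operator up to a factor $1+o(1)$.
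\end{abstract}

\section{Introduction}

This paper is concerned with estimating a nonstationary covariance operator $C$ in \emph{relative error}. From $N$ independent sample paths, we seek an estimator $\tildeC$ such that
\begin{equation}\label{eq:goal}
-\eps\,(C+\gamma I)\preceq \tildeC-C\preceq \eps\,(C+\gamma I),
\end{equation}
where the floor $\gamma\ge0$ may be far smaller than $\|C\|$. Taking $\gamma=\|C\|$ gives, up to a factor of two, the operator norm error studied in \cite{ACSW1,AS,ACSW2}. That error is dominated by the largest scales and by the region of largest variance. In the nonstationary models of \cite{AS}, an estimator can be accurate in operator norm and vanish on most of the domain. A bound of the form \eqref{eq:goal} with small $\gamma$ covers all locations and scales at once. It also controls the regularized precision, and it is the guarantee needed to use $\tildeC$ as a prior covariance with an arbitrary observation system (Remark~\ref{rem:posterior}).

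The sample covariance achieves \eqref{eq:goal} when $N\gtrsim M/\eps^2$, where $M=\tr\bigl(C(C+\gamma I)^{-1}\bigr)$ is the effective dimension at level $\gamma$. We show that decay of correlations alone does not allow any estimator to do better. What does help is a second form of structure, present in the standard nonstationary models: the statistics of the process change over a lengthscale $\ell$ that is at least its correlation lengthscale $\lambda$. We express both forms of structure as approximate symmetries of $C$, under modulations and under translations. They are measured relative to $C$ itself, so that no reference operator, parametric form or condition number appears.

Our main result is the minimax rate over the resulting class. In particular, the number of samples needed for a fixed accuracy in physical dimension $d$ is of order
\begin{equation}\label{eq:headline}
1\vee(\lambda/\ell)^d\log M .
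\end{equation}
When $\ell\asymp\lambda$, logarithmically many samples suffice, as in the operator norm theory, but now for the much stronger guarantee \eqref{eq:goal}. When $(\ell/\lambda)^d\gg\log M$, one sample suffices, so a small correlation lengthscale makes the problem easier. The optimal estimator is linear in the sample covariance and uses no estimate of the marginal variance. The main step of the analysis shows that its noise, measured relative to $C+\gamma I$, is no larger than for a well-conditioned process. For processes of Mat\'ern type we also reach $\gamma=0$.

\subsection{Related Work}

\subsubsection{Finite Dimension}
Thresholding \cite{BL,CL} and tapering \cite{CZZ} estimate a $p\times p$ covariance matrix in operator norm from order $\log p$ samples. For bandable matrices with decay exponent $\alpha$ and large $p$, the minimax rate is $N^{-\alpha/(2\alpha+1)}+\sqrt{\log p/N}$ \cite{CZZ}. For Toeplitz matrices it is $(\log(Np)/(Np))^{\alpha/(2\alpha+1)}$ \cite{CRZ}. Locally stationary time series \cite{Dah} lie between these two cases. Their covariance has been estimated in Hilbert--Schmidt norm \cite{MPZ,DMS}, their time-varying spectrum in $L_2$ \cite{NS}, and their precision matrix in operator norm \cite{DZ}. Equivalence with a white noise model is proved in \cite{BMR} for eigenvalues bounded away from zero and infinity. Our rate formally reduces to those of \cite{CZZ} and \cite{CRZ} in two limiting cases (Remark~\ref{rem:regimes}), and holds with no bound on the condition number.

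\subsubsection{Infinite Dimension}
The operator norm error of the sample covariance is characterized in \cite{KL}. Thresholding of sparse covariance operators is analyzed in \cite{ACSW1}, and minimax rates for banded and sparse operators are obtained in \cite{ACSW2}. Our starting point is \cite{AS}, which treats kernels $\sigma(x)\sigma(y)\tilde k_\lambda(x-y)$ with $\sigma(x)=\exp(\lambda^{-a}|x|^2)$ on $[0,1]^d$ and $a<1/2$. For these, adaptive thresholding is shown to satisfy
\begin{equation}\label{eq:AS}
\|\tildeC-C\|/\|C\|\lesssim_q\bigl(\log(\lambda^{-d})/N\bigr)^{(1-q)/2},\qquad q\in(0,1).
\end{equation}
Precision matrices and Cholesky factors of elliptic fields are estimated in operator norm from polylogarithmically many samples in \cite{CS}. Pseudodifferential covariances of known order are estimated with wavelets in \cite{HHKS}, and a principal symbol is recovered from one realization in \cite{LPS}. We know of no earlier minimax theory for \eqref{eq:goal} over a nonstationary class with unbounded condition number.

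Several of our ingredients are borrowed. Combining localization with spatial averaging is an established practice in data assimilation \cite{BC,BD}. Averaging an operator over phase-space shifts is the operator convolution of \cite{Wer}, interpreted as data augmentation in \cite{DLS}. Our class is a relative version of the Beals--Cordes description of pseudodifferential operators \cite{Bea,Cor}, and Lemma~\ref{lem:husimi} is close in spirit to the lifting theorems of \cite{GT}. The reduction to local sample covariances adapts the block decomposition of \cite{CZZ}.

\subsection{Outline}
Section~\ref{sec:main} states our results. Theorems~\ref{thm:upper} and \ref{thm:minimax} give the minimax rate, Theorem~\ref{thm:adaptive} a data-driven choice of windows, and Theorem~\ref{thm:nofloor} an estimator for $\gamma=0$. Theorem~\ref{thm:localization} shows that localization alone fails, and Theorem~\ref{thm:models} verifies our assumptions for nonstationary models. The upper bounds are proved in Section~\ref{sec:upper}, using estimates established in Section~\ref{sec:phase}. Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:models} treats the models, and Section~\ref{sec:conclusions} lists open questions.

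\paragraph{Notation}
Operators act on complex $L_2(\R^d)$, with inner product linear in the second argument, and $f\otimes f$ is the map $v\mapsto\langle f,v\rangle f$. An operator is \emph{real} if it preserves real functions. We write $x\lesssim y$ if $x\le cy$, where $c$ depends only on the constants $d,r,K$ of Assumption~\ref{ass:main} unless stated otherwise, and $x\asymp y$ if $x\lesssim y\lesssim x$. For operators, these symbols refer to the order $\preceq$. For a random variable $X$, $\|X\|_m=(\E|X|^m)^{1/m}$.

\section{Main Results}\label{sec:main}

\subsection{Setting and Estimators}
Let $u_1,\dots,u_N$ be i.i.d.\ real centered Gaussian elements of $L_2(\R^d)$ with covariance operator $C$. Let $\hatC=N^{-1}\sum_n u_n\otimes u_n$ be the sample covariance and $\hat k$ its kernel. Given $\gamma>0$, set
\[
\Sigma:=C+\gamma I,\qquad \|A\|_\Sigma:=\|\Sigma^{-1/2}A\Sigma^{-1/2}\|,
\]
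so that \eqref{eq:goal} reads $\|\tildeC-C\|_\Sigma\le\eps$. For a point $g=(z,\xi)$ of the phase space $\R^{2d}$, define
\[
(U_gf)(x):=e^{i\xi\cdot(x-z/2)}f(x-z),\qquad \sfS_gA:=U_gAU_g^*.
\]
The map $\sfS_g$ sends a kernel $k(x,y)$ to $e^{i\xi\cdot(x-y)}k(x-z,y-z)$, and $\sfS_g\sfS_{g'}=\sfS_{g+g'}$. Invariance under $\sfS_{(z,0)}$ means stationarity. Near invariance under $\sfS_{(0,\xi)}$ for $|\xi|\ll1/\lambda$ means that correlations decay beyond distance $\lambda$.

Let $Z,Z'$ be independent standard normal vectors in $\R^d$. For windows $h,\eta\ge0$, define $\Phi_{h,\eta}A:=\E\,\sfS_{(hZ,\eta Z')}A$. Then $\Phi_{h,\eta}\hatC$ is positive semidefinite and has kernel
\[
e^{-\eta^2|x-y|^2/2}\int_{\R^d}\hat k(x-hz,y-hz)\,\frac{e^{-|z|^2/2}}{(2\pi)^{d/2}}\,dz .
\]
This is the sample covariance, tapered at radius $1/\eta$ and averaged over distance $h$. The \emph{phase-space smoothing estimator} of order $r\ge1$ is
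\[
\hatC_{h,\eta}:=\mcR_{h,\eta}\hatC,\qquad \mcR_{h,\eta}:=\sum_{i,j=1}^r(-1)^{i+j}\binom ri\binom rj\Phi_{ih,j\eta}.
\]
For $r=1$ it equals $\Phi_{h,\eta}\hatC$.

\subsection{Error Bound for Phase-space Smoothing Estimator}
Fix $K\ge1$ and an integer $r\ge1$. Let $0<\lambda\le\ell$, $\alpha,\beta\in(0,r]$ and $M\ge3$, and put
\[
|g|_*:=|z|/\ell+\lambda|\xi|,\qquad \omega(g):=e^{K(1+|g|_*)}.
\]

\begin{assumption}\label{ass:main}
The covariance operator $C$ satisfies the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\sfS_g\Sigma\preceq\omega(g)\Sigma$ for all $g\in\R^{2d}$.
\item For $|z|\le\ell$ and $|\xi|\le1/\lambda$,
\[
\|(\sfS_{(z,0)}-\id)^rC\|_\Sigma\le K(|z|/\ell)^\beta,\qquad \|(\sfS_{(0,\xi)}-\id)^rC\|_\Sigma\le K(\lambda|\xi|)^\alpha .
\]
\item $\tr(C\Sigma^{-1})\le M$.
\end{enumerate}
\end{assumption}

We denote the class of such operators by $\mathcal C$. Condition (i) lets the variance change by a constant factor over each distance $\ell$, and the spectrum by a constant factor over each frequency band of width $1/\lambda$. Their total range is unrestricted. In (ii), $\beta$ measures local stationarity and $\alpha$ the decay of correlations. Condition (iii) holds with $M=3\vee\tr(C)/\gamma$. Define
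\begin{equation}\label{eq:rate}
\Ne:=N\Bigl(\frac\ell\lambda\Bigr)^d,\qquad \theta:=\Bigl(2+\frac d\alpha+\frac d\beta\Bigr)^{-1},\qquad
\eps_*:=\Ne^{-\theta}\vee\biggl[\Bigl(\frac{\log M}{\Ne}\Bigr)^{\theta}\wedge\Bigl(\frac{\log M}{N}\Bigr)^{1/2}\biggr].
\end{equation}
The noise level of windows $(h,\eta)$ with volume $V=(h\eta)^d$ is
\[
\rho_m(h,\eta):=\sqrt{\delta_m}+\delta_m,\qquad \delta_m:=\frac1N\Bigl(\frac1V+\frac m{V\vee1}\Bigr).
\]

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass:main}, for all $N\ge1$, $0<h\le\ell$, $0<\eta\le1/\lambda$ and $m\ge3\log M$,
\[
\bigl(\E\|\hatC_{h,\eta}-C\|_\Sigma^m\bigr)^{1/m}\lesssim (h/\ell)^\beta+(\lambda\eta)^\alpha+\rho_m(h,\eta).
\]
If $\eps_*\le1$, the choice $h=\ell\eps_*^{1/\beta}$, $\eta=\eps_*^{1/\alpha}/\lambda$ gives $\|\hatC_{h,\eta}-C\|_\Sigma\lesssim\eps_*$, both in expectation and with probability at least $1-M^{-3}$.
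\end{theorem}

\begin{theorem}\label{thm:minimax}
If $M\ge\Ne^2$, then, with the infimum taken over all estimators,
\[
\inf_{\tildeC}\sup_{C\in\mathcal C}\E\|\tildeC-C\|_\Sigma\asymp 1\wedge\eps_* .
\]
\end{theorem}

\begin{remark}[Two Regimes]\label{rem:regimes}
Fixing $\eps_*$ in \eqref{eq:rate} gives \eqref{eq:headline}. The rate changes form when the optimal window has unit volume, the scale of the uncertainty principle. For $V\ge1$, the error is a maximum of scalar errors over phase space and the rate is $(\log M/\Ne)^\theta$. For $V<1$, it is the norm of random matrices of size $1/V$ and the rate is $\Ne^{-\theta}+\sqrt{\log M/N}$. Letting $\beta\to\infty$ formally, the first regime gives the Toeplitz rate of \cite{CRZ}. The second, with $\ell=\lambda$, gives the bandable rate of \cite{CZZ,ACSW2}. The condition $M\ge\Ne^2$ is used only for the lower bound and amounts to taking a small floor.
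\end{remark}

\begin{remark}[Bounded Domains]\label{rem:domain}
Suppose that we want $C$ on a set $D$ and observe the paths only within distance $t$ of $D$. Setting them to zero elsewhere changes the restriction of $\hatC_{h,\eta}$ to $L_2(D)$ by at most $2\cdot4^r\,\P(rh|Z|>t)\,\|\hatC\|$ in operator norm. Thus a collar of width $t\asymp h\sqrt{\log(e+\tr(C)/(\gamma\eps_*))}$ suffices.
\end{remark}

The windows can be selected from the data by the method of \cite{GL}. Let $\mathcal H$ consist of the pairs $H=(2^{-i}\ell,2^{-j}/\lambda)$ with integers $0\le i,j\le\log_2\Ne$. Put $\rho_H:=\rho_{3\log M}(H)$ and $\widehat\Sigma:=\Phi_{\ell,1/\lambda}\hatC+\gamma I$. Let $\widehat H$ minimize $\Gamma(H)+c_1\rho_H$ over $\mathcal H$, where
\[
\Gamma(H):=\max_{H'\in\mathcal H}\bigl(\|\mcR_{H'}\mcR_H\hatC-\mcR_{H'}\hatC\|_{\widehat\Sigma}-c_1\rho_{H'}\bigr)_+ .
\]

\begin{theorem}\label{thm:adaptive}
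There are constants $c_0,c_1$, depending only on $d,r,K$, such that the following holds. If Assumption~\ref{ass:main} (i) and (iii) hold and $c_0\log M\le\Ne\le M$, then with probability at least $1-1/M$,
\[
\|\hatC_{\widehat H}-C\|_\Sigma\lesssim\min_{H\in\mathcal H}\bigl\{\|\mcR_HC-C\|_\Sigma+\rho_H\bigr\}.
\]
If (ii) also holds, the right-hand side is $\lesssim\eps_*$, whatever the values of $\alpha,\beta\in(0,r]$.
\end{theorem}

\subsection{Estimation without a Floor}
Since $\log M$ appears in the lower bound, reaching $\gamma=0$ requires more structure. Power-law spectra provide it, because they are nearly constant over ever wider bands as the frequency grows. Let $\phi(x)=(\pi\lambda\ell)^{-d/4}e^{-|x|^2/(2\lambda\ell)}$ and $\phi_p=U_p\phi$.

\begin{assumption}\label{ass:nofloor}
We have $\lambda\le\ell\le1$ and $\sfS_gC\preceq e^{K|g|_*}C$ for all $g$. Moreover, there is a function $\bar w(z,\xi)>0$ such that, for all $p=(z,\xi)$,
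\[
\Bigl|\frac{\langle\phi_p,C\phi_p\rangle}{\bar w(p)}-1\Bigr|\le K\sqrt{\frac\lambda\ell},\qquad
|\nabla_z\log\bar w|\le\frac K{\ell(1+|z|)},\qquad |\nabla_\xi\log\bar w|\le\frac{K\lambda}{1+\lambda|\xi|}.
\]
\end{assumption}

For $t\in(0,1]$, let $t'$ be the power of $2$ in $(t/4,t/2]$. Partition $\R^d$ by cutting $[-1,1)^d$ into cubes of side $t'$ and, for $i\ge1$, the shell $[-2^i,2^i)^d\setminus[-2^{i-1},2^{i-1})^d$ into cubes of side $2^it'$. Given $\eps\le1$, use this partition with $t=\eps\ell$ for the variable $z$ and with $t=\eps$ for the variable $\lambda\xi$. With $dp:=(2\pi)^{-d}dz\,d\xi$ and $|Q|=\int_Qdp$, sum over the product cells $Q$ to define
\[
\hatC^{\,0}:=\sum_Q\hat w_Q\int_Q\phi_p\otimes\phi_p\,dp,\qquad \hat w_Q:=\frac1{|Q|}\int_Q\langle\phi_p,\hatC\phi_p\rangle\,dp .
\]

\begin{theorem}\label{thm:nofloor}
There are constants $c_0,c_1$, depending only on $d,K$, such that the following holds. Under Assumption~\ref{ass:nofloor}, let $\delta\in(0,1/2]$ and set
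\[
\eps=\Bigl(\frac{c_0\log(\Ne/(\ell\delta))}{\Ne}\Bigr)^{1/(2d+2)},\qquad \eps'=c_1\bigl(\eps+\sqrt{\lambda/\ell}\bigr).
\]
If $\eps'\le1/2$, then $(1-\eps')C\preceq\hatC^{\,0}\preceq(1+\eps')C$ with probability at least $1-\delta$.
\end{theorem}

\begin{remark}[Posterior Accuracy]\label{rem:posterior}
Suppose that $(1-\eps)C\preceq\tildeC\preceq(1+\eps)C$. Given data $y=Gu+e$ with independent centered Gaussian noise $e$, the mean squared error of $b\cdot y$ as a predictor of $\langle f,u\rangle$ is $\langle f-G^*b,C(f-G^*b)\rangle+\E(b\cdot e)^2$. Replacing $C$ by $\tildeC$ changes it by a factor $1\pm\eps$. Hence all posterior variances are correct up to that factor, and the plug-in posterior mean has error at most $(1+\eps)/(1-\eps)$ times the optimum. This classical observation (see \cite{Ste}) applies to all $f$, $G$ and noise covariances simultaneously.
\end{remark}

\subsection{Comparison to Other Estimators}

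\subsubsection{Inferiority of Localization Alone}
Tapering and thresholding exploit decay of correlations. The next result shows that, in relative error, this structure yields no gain over the sample covariance.

\begin{theorem}\label{thm:localization}
Let $\mathcal C'$ be defined as $\mathcal C$, but without the first inequality in Assumption~\ref{ass:main} (ii). Then
\[
\inf_{\tildeC}\sup_{C\in\mathcal C'}\E\|\tildeC-C\|_\Sigma\asymp1\wedge\sqrt{M/N}.
\]
\end{theorem}

\subsubsection{Nonstationary Weighted Covariance Models}
Let $s>d/2$ and $C=\sigma C_0\sigma$. Here $\sigma=e^\psi\in L_2(\R^d)$ acts by multiplication, and $\psi$ is smooth with
\begin{equation}\label{eq:psi}
|\partial^\mu\psi|\le K_0\ell^{-|\mu|},\qquad 1\le|\mu|\le\lceil s\rceil+r+1.
\end{equation}
No bound on the oscillation of $\psi$ is imposed. Write $\|f\|_{s,\lambda}=\|(I-\lambda^2\Delta)^{s/2}f\|$.

\begin{theorem}\label{thm:models}
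There is $K=K(d,r,s,K_0)$ such that the following holds for all $\lambda\le\ell$ and $\gamma>0$.
\begin{enumerate}[label=(\alph*)]
\item If $C_0=(I-\lambda^2\Delta)^{-s}$, then Assumption~\ref{ass:main} (i)--(ii) holds with $\alpha=\beta=r$. If also $\ell\le1$ and $|\nabla\psi(x)|\le K_0/(\ell(1+|x|))$, then Assumption~\ref{ass:nofloor} holds.
\item Let $s$ be an integer and let $C_0^{-1}$ be the operator of the symmetric form
\[
\mathfrak a(f)=\sum_{|\mu|,|\mu'|\le s}\lambda^{|\mu|+|\mu'|}\int a_{\mu\mu'}\,\overline{\partial^\mu f}\,\partial^{\mu'}f\,dx .
\]
Suppose that the coefficients are real, bounded by $K_0$ and $(K_0/\ell)$-Lipschitz, and that $\mathfrak a(f)\ge\|f\|_{s,\lambda}^2/K_0$. Then Assumption~\ref{ass:main} (i)--(ii) holds with $r=\alpha=\beta=1$.
\end{enumerate}
\end{theorem}

Part (b) allows spatially varying anisotropy, as in the models of \cite{LRL}. To compare with \eqref{eq:AS}, fix a smooth $\psi_0$ equal to $|x|^2$ on $D=[0,1]^d$ and to $-d\log|x|$ for large $|x|$. Up to constant rescalings, the operator below restricts on $D$ to the weighted Mat\'ern model of \cite{AS}.

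\begin{corollary}\label{cor:source}
Let $a\in(0,1/2)$, $\sigma=\exp(\lambda^{-a}\psi_0)$ and $C=\lambda^d\sigma(I-\lambda^2\Delta)^{-s}\sigma$. Fix $\theta_0\in(0,1/2)$. For all sufficiently small $\lambda$ and all $N\ge1$, the following holds with constants depending on $d,s,a,\psi_0,\theta_0$.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-\lambda^d$, $(1-\eps')C\preceq\hatC^{\,0}\preceq(1+\eps')C$, where
\[
\eps'\lesssim\Bigl(\frac{\lambda^{d(1-a)}\log(N/\lambda)}{N}\Bigr)^{1/(2d+2)}+\lambda^{(1-a)/2}.
\]
\item For $\gamma=\exp(-\lambda^{-a})$ and suitable $r,h,\eta$, we have $\E\|\hatC_{h,\eta}-C\|_\Sigma\lesssim\bigl(\lambda^{d-(d+1)a}/N\bigr)^{\theta_0}$.
\end{enumerate}
\end{corollary}

Both bounds tend to zero with $\lambda$ for $N=1$, and both imply the same bound for the error in \eqref{eq:AS}, since quadratic form inequalities restrict to $L_2(D)$. In exchange we use local stationarity, which the general sparse class of \cite{AS} does not require, and we use data outside $D$ (see Remark~\ref{rem:domain}).

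\section{Error Analysis for Phase-space Smoothing Estimator}\label{sec:upper}

This section proves Theorems~\ref{thm:upper}, \ref{thm:adaptive} and \ref{thm:nofloor}, relying on the deterministic Lemmas~\ref{lem:identities}--\ref{lem:HS}. Phase-space integrals use the measure $dg=(2\pi)^{-d}dz\,d\xi$. From now on $\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$, $\phi_p=U_p\phi$, $\Phi_\tau:=\Phi_{\sqrt\tau,\sqrt\tau}$, and
\[
\chi_t:=t^{-d}\int e^{-|g|^2/(4t)}U_g\,dg,\qquad \chi_{t,p}:=\sfS_p\chi_t,\qquad w(p):=\langle\phi_p,\Sigma\phi_p\rangle .
\]
The unitary dilation $f\mapsto t^{d/2}f(t\,\cdot)$ conjugates $U_{(z,\xi)}$ to $U_{(z/t,t\xi)}$. It replaces $(\ell,\lambda,h,\eta)$ by $(\ell/t,\lambda/t,h/t,t\eta)$, and it preserves $dg$, $\ell/\lambda$, $V$ and the loss. We use it freely.

Applying Assumption~\ref{ass:main} (i) to $g$ and $-g$, and inverting, gives
\begin{equation}\label{eq:stab}
\omega(g)^{-1}\Sigma^{\pm1}\preceq\sfS_g\Sigma^{\pm1}\preceq\omega(g)\Sigma^{\pm1},\quad
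\|\Sigma^{-1/2}U_g\Sigma^{1/2}\|^2\le\omega(g),\quad \|\sfS_gA\|_\Sigma\le\omega(g)\|A\|_\Sigma .
\end{equation}
Averaging, we obtain for $0\le h\le r\ell$ and $0\le\eta\le r/\lambda$ that
\begin{equation}\label{eq:avg}
\Phi_{h,\eta}\Sigma^{\pm1}\asymp\Sigma^{\pm1},\qquad\|\Phi_{h,\eta}A\|_\Sigma\lesssim\|A\|_\Sigma .
\end{equation}
Since $(hZ,\eta Z')$ is symmetric, (iii) then yields
\begin{equation}\label{eq:trace}
\tr(\Sigma^{-1}\Phi_{h,\eta}C)=\tr(C\,\Phi_{h,\eta}\Sigma^{-1})\lesssim M .
\end{equation}

We use two concentration inequalities. First, let $\widehat B$ be the sample covariance of $N$ centered Gaussian vectors with covariance $B$ in a real Hilbert space. Integrating \cite[Theorem 9]{KL} gives, for $m\ge1$,
\begin{equation}\label{eq:KL}
\bigl\|\,\|\widehat B-B\|\,\bigr\|_m\lesssim\sqrt{\frac{\|B\|(\tr B+m\|B\|)}N}+\frac{\tr B+m\|B\|}N .
\end{equation}
The same bound holds for complex-valued Gaussian vectors $X$ with $B=\E X\otimes X$. Indeed, $|\langle X,v\rangle|^2=(\mathrm{Re}\langle X,v\rangle)^2+(\mathrm{Re}\langle X,iv\rangle)^2$, and the covariance for the real inner product has trace $\tr B$ and norm at most $\|B\|$. Second, let $\Theta\succeq0$ be bounded and $B=C^{1/2}\Theta C^{1/2}$. Then $\tr(\Theta(\hatC-C))$ is a centered weighted sum of $\chi^2$ variables, and \cite[Lemma 1]{LM} applied to the real part of $B$ gives
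\begin{equation}\label{eq:LM}
\P\Bigl(|\tr(\Theta(\hatC-C))|>2\sqrt{x\|B\|\tr B/N}+2x\|B\|/N\Bigr)\le2e^{-x},\qquad x>0.
\end{equation}

\begin{lemma}\label{lem:bias}
Under Assumption~\ref{ass:main} (i)--(ii), $\|\mcR_{h,\eta}C-C\|_\Sigma\lesssim(h/\ell)^\beta+(\lambda\eta)^\alpha$ for $h\le\ell$ and $\eta\le1/\lambda$.
\end{lemma}

\begin{proof}
By the binomial theorem $\mcR_{h,\eta}=\mcR\mcR'$, where
\[
\id-\mcR=\E(\id-\sfS_{(hZ,0)})^r,\qquad\id-\mcR'=\E(\id-\sfS_{(0,\eta Z')})^r .
\]
For every $z$ we have $\|(\id-\sfS_{(z,0)})^rC\|_\Sigma\lesssim(|z|/\ell)^\beta\omega(z,0)^r$. This follows from (ii) if $|z|\le\ell$, and from \eqref{eq:stab} and $\|C\|_\Sigma\le1$ otherwise. Hence $\|(\id-\mcR)C\|_\Sigma\lesssim(h/\ell)^\beta$, and likewise $\|(\id-\mcR')C\|_\Sigma\lesssim(\lambda\eta)^\alpha$. Now write $\id-\mcR\mcR'=(\id-\mcR)+\mcR(\id-\mcR')$ and use \eqref{eq:avg}.
\end{proof}

The next lemma passes from local to global errors. It replaces the supremum over phase space by an integral, so that no chaining is needed.

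\begin{lemma}\label{lem:glue}
Let $T_p$ be operators with $\sup_p\|T_p\|\lesssim1$ and $\int T_pT_p^*\,d\mu(p)\lesssim I$ for a measure $\mu$. Then, for self-adjoint $E_p$ and $m\ge1$,
\[
\Bigl\|\int T_pE_pT_p^*\,d\mu(p)\Bigr\|\lesssim\Bigl(\int\|E_p\|^m\,d\mu(p)\Bigr)^{1/m}.
\]
\end{lemma}

\begin{proof}
At a unit vector $v$, the quadratic form has modulus at most $\int\|E_p\|\,\|T_p^*v\|^2d\mu$. Apply H\"older's inequality for the measure $\|T_p^*v\|^2d\mu$, whose total mass and density are both bounded.
\end{proof}

\begin{proposition}\label{prop:noise}
Under Assumption~\ref{ass:main} (i) and (iii), for $0<h\le r\ell$, $0<\eta\le r/\lambda$ and $m\ge3\log M$,
\[
\bigl\|\,\|\Phi_{h,\eta}(\hatC-C)\|_\Sigma\,\bigr\|_m\lesssim\rho_m(h,\eta).
\]
\end{proposition}

\begin{proof}
Dilate so that $h=\eta=\sqrt\tau$. Then $V=\tau^d$ and
\begin{equation}\label{eq:omega}
\omega(g)\le\exp\bigl(K(1+2r|g|/\sqrt\tau)\bigr).
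\end{equation}
Write $E=\hatC-C$ and $\rho=\rho_m(h,\eta)$. Below, $c$ denotes constants depending only on $d,r,K$.

\smallskip
\textit{Small windows, $\tau\le1$:} Choose $t\in(0,1]$ with $\tau=2t/(1+t^2)$, so that $t\le\tau\le2t$. Put
\[
T_p=\Sigma^{-1/2}\chi_{t,p}\Sigma^{1/2},\qquad E_p=\Sigma^{-1/2}\chi_{t,p}E\chi_{t,p}\Sigma^{-1/2},\qquad d\mu=t^d\,dp .
\]
By Lemma~\ref{lem:identities} (b) and (c),
\[
\Sigma^{-1/2}(\Phi_\tau E)\Sigma^{-1/2}=(t/\tau)^d\int T_pE_pT_p^*\,d\mu,\qquad
\int T_pT_p^*\,d\mu=\Sigma^{-1/2}(\Phi_t\Sigma)\Sigma^{-1/2}\lesssim I .
\]
Since $\sfS_pU_g$ is a unimodular multiple of $U_g$, \eqref{eq:stab} and \eqref{eq:omega} give
\[
\|T_p\|\le t^{-d}\int e^{-|g|^2/(4t)}\omega(g)^{1/2}dg\lesssim1 .
\]
Thus Lemma~\ref{lem:glue} applies.

The operator $E_p$ is the error of the sample covariance of the Gaussian vectors $X_n=\Sigma^{-1/2}\chi_{t,p}u_n$. Their covariance $B_p$ satisfies $B_p\preceq T_pT_p^*$. Therefore $\|B_p\|\lesssim1$, and Lemma~\ref{lem:HS} gives
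\[
\tr B_p\le\tr(\Sigma^{-1}\chi_{t,p}\Sigma\chi_{t,p})\lesssim t^{-2d}\int e^{-|g|^2/(2t)}\omega(g)\,dg\lesssim\tau^{-d}.
\]
By \eqref{eq:KL}, $\bigl\|\,\|E_p\|\,\bigr\|_{2m}\lesssim\rho$. Bounding the operator norm by the Hilbert--Schmidt norm, we also have
\[
\E\|E_p\|^2\le\E\|X_1\|^4/N\le3(\tr B_p)^2/N\le3\rho^2(\tr B_p)^2 .
\]
Cauchy--Schwarz, applied to $\|E_p\|\cdot\|E_p\|^{m-1}$, yields $\E\|E_p\|^m\le(c\rho)^m\tr B_p$. Finally, Lemma~\ref{lem:identities} (b) and \eqref{eq:trace} give $\int\tr B_p\,d\mu=\tr(\Sigma^{-1}\Phi_tC)\lesssim M$. Hence $\E\|\Phi_\tau E\|_\Sigma^m\le(c\rho)^mM$, which is the claim because $M^{1/m}\le e$.

\smallskip
\textit{Intermediate windows, $1<\tau\le2$:} Since $\Phi_\tau=\Phi_{\tau-1}\Phi_1$, the claim follows from \eqref{eq:avg} and the case $\tau=1$.

\smallskip
\textit{Large windows, $\tau>2$:} By \eqref{eq:omega}, Lemma~\ref{lem:husimi} applies. Put
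\[
\Theta_p=w(p)^{-1}\Phi_{\tau-1}(\phi_p\otimes\phi_p),\qquad e_p=\tr(\Theta_pE),\qquad T_p=w(p)^{1/2}\Sigma^{-1/2}\phi_p,
\]
and view $T_p$ as a map from $\mathbb C$ to $L_2$. From $\Phi_\tau=\Phi_1\Phi_{\tau-1}$ and \eqref{eq:antiwick} we get
\[
\Sigma^{-1/2}(\Phi_\tau E)\Sigma^{-1/2}=\int e_p\,T_pT_p^*\,dp .
\]
The hypotheses of Lemma~\ref{lem:glue} hold by Lemma~\ref{lem:husimi} (a) and (b).

Let $B_p=C^{1/2}\Theta_pC^{1/2}$, and let $\pi(g)=(\tau-1)^{-d}e^{-|g|^2/(2\tau-2)}$ be the density that defines $\Phi_{\tau-1}$. By Lemma~\ref{lem:husimi} (c),
\[
\tr B_p\le\int\pi(g)\frac{w(p+g)}{w(p)}\,dg\le\int\pi\omega\,dg\lesssim1 .
\]
By \eqref{eq:omega} and the same lemma, $\pi(g)\lesssim\tau^{-d}/\omega(g)\le\tau^{-d}w(p)/w(p+g)$. Lemma~\ref{lem:husimi} (d) then gives
\[
\Theta_p\lesssim\tau^{-d}\int\frac{\phi_{p'}\otimes\phi_{p'}}{w(p')}\,dp'\lesssim\tau^{-d}\Sigma^{-1},\qquad\text{so}\qquad\|B_p\|\lesssim\tau^{-d}.
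\]
Integrating \eqref{eq:LM}, we find $\|e_p\|_{2m}\lesssim\rho$ and $\|e_p\|_4^2\lesssim\|B_p\|\tr B_p/N\lesssim\rho^2\tr B_p$. Cauchy--Schwarz, applied to $e_p^2\cdot|e_p|^{m-2}$, yields $\E|e_p|^m\le(c\rho)^m\tr B_p$. By Lemma~\ref{lem:husimi} (d) and \eqref{eq:trace},
\[
\int\tr B_p\,dp=\int\frac{\langle\phi_p,(\Phi_{\tau-1}C)\phi_p\rangle}{w(p)}\,dp\lesssim\tr(\Sigma^{-1}\Phi_{\tau-1}C)\lesssim M .
\]
We conclude as in the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Combine Lemma~\ref{lem:bias} with Proposition~\ref{prop:noise}, applied to each $\Phi_{ih,j\eta}$. For $h=\ell\eps^{1/\beta}$ and $\eta=\eps^{1/\alpha}/\lambda$ we have
\begin{equation}\label{eq:NV}
N\eps^2V=\Ne\,\eps^{1/\theta}.
\end{equation}
With $\eps=\eps_*$, this gives $1/(NV)\le\eps_*^2$ and $\log M/(N(V\vee1))\le\eps_*^2$. Take $m=3\log M$ and use Markov's inequality for the probability bound.
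\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Note that $|\mathcal H|+1\le M^2$. By Proposition~\ref{prop:noise} and Markov's inequality, with probability at least $1-1/M$,
\[
\|\mcR_H(\hatC-C)\|_\Sigma\lesssim\rho_H\ \text{ for all }H\in\mathcal H,\qquad\|\Phi_{\ell,1/\lambda}(\hatC-C)\|_\Sigma\lesssim\sqrt{\log M/\Ne}.
\]
On this event $\widehat\Sigma\asymp\Sigma$ by \eqref{eq:avg}, provided that $c_0$ is large, so the two norms are equivalent. The maps $\mcR_H$ commute and are bounded for $\|\cdot\|_\Sigma$, and
\[
\mcR_{H'}(\mcR_H-\id)\hatC=\mcR_{H'}(\mcR_HC-C)+(\mcR_H-\id)\mcR_{H'}(\hatC-C).
\]
Hence $\Gamma(H)\lesssim\|\mcR_HC-C\|_\Sigma$ when $c_1$ is large. Inserting $\mcR_H\mcR_{\widehat H}\hatC$ between the two estimators gives
\[
\|\hatC_{\widehat H}-\hatC_H\|_{\widehat\Sigma}\le\Gamma(H)+c_1\rho_{\widehat H}+\Gamma(\widehat H)+c_1\rho_H\le2\bigl(\Gamma(H)+c_1\rho_H\bigr),
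\]
and the oracle inequality follows. The windows of Theorem~\ref{thm:upper} satisfy $h/\ell,\lambda\eta\in[1/\Ne,1]$. They are therefore within a factor of two of an element of $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofloor}]
Assumption~\ref{ass:main} (i)--(ii) holds for every $\gamma>0$ with $r=\alpha=\beta=1$ and constant $Ke^K$. Dilate so that $\ell=1/\lambda$. The window in the definition of $\hatC^{\,0}$ then becomes the standard $\phi$, and $1/\ell$ equals the invariant quantity $\sqrt{\lambda/\ell}$. Put $w_0(p)=\langle\phi_p,C\phi_p\rangle$, so that $w=w_0+\gamma$. Letting $\gamma\downarrow0$ in Lemma~\ref{lem:bias} with $h=\eta=1$, and in Lemma~\ref{lem:husimi} (d), gives
\begin{equation}\label{eq:zero}
\pm(\Phi_1C-C)\lesssim\sqrt{\lambda/\ell}\;C,\qquad\int\frac{C^{1/2}\phi_p\otimes C^{1/2}\phi_p}{w_0(p)}\,dp\lesssim I .
\end{equation}

On each cell $Q$ the oscillation of $\log\bar w$ is $\lesssim\eps$. Hence $w_0=(1+O(\eps+\sqrt{\lambda/\ell}))\,w_Q$ on $Q$, where $w_Q=\E\hat w_Q$. We have $\hat w_Q=\tr(\Theta_Q\hatC)$ with $\Theta_Q=|Q|^{-1}\int_Q\phi_p\otimes\phi_p\,dp$. The operator $C^{1/2}\Theta_QC^{1/2}$ has trace $w_Q$, and its norm is $\lesssim w_Q/|Q|$ by \eqref{eq:zero}. So \eqref{eq:LM} gives
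\[
\P(|\hat w_Q-w_Q|>\eps w_Q)\le2\exp(-cN|Q|\eps^2).
\]
In terms of the original lengthscales, the product of the $i$th spatial shell and the $j$th frequency shell contains $\lesssim(\eps^2\ell)^{-d}\le\Ne\ell^{-d}$ cells. Each of them has
\[
N|Q|\eps^2\gtrsim2^{(i+j)d}\Ne\,\eps^{2d+2}=c_0\,2^{(i+j)d}\log\bigl(\Ne/(\ell\delta)\bigr).
\]
For large $c_0$, the failure probabilities therefore sum to at most $\delta$. When no cell fails, $\hat w_Q=(1+O(\eps+\sqrt{\lambda/\ell}))\,w_0(p)$ for all $Q$ and $p\in Q$. Integrate against $\phi_p\otimes\phi_p\succeq0$ and use \eqref{eq:antiwick} and \eqref{eq:zero}.
\end{proof}

\section{Weighted Phase-space Estimates}\label{sec:phase}

\subsection{Background}
Let $[g,g']=\xi\cdot z'-\xi'\cdot z$. Direct computation (see also \cite{Fol}) gives $U_g^*=U_{-g}$ and
\[
U_gU_{g'}=e^{i[g,g']/2}U_{g+g'},\qquad\sfS_pU_g=e^{i[p,g]}U_g,\qquad|\langle\phi_p,\phi_{p'}\rangle|^2=e^{-|p-p'|^2/2}.
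\]
Integrals of operators are understood weakly. The following identities are standard, and we include their short proofs.

\begin{lemma}\label{lem:identities}
Let $B$ be a bounded operator.
\begin{enumerate}[label=(\alph*)]
\item If $A=\int f(g)U_g\,dg$ with $f\in L_1\cap L_2$, then $\int(\sfS_pA)B(\sfS_pA)^*\,dp=\int|f(g)|^2\,\sfS_gB\,dg$.
\item $\chi_t$ is self-adjoint and $\Phi_tB=t^d\int\chi_{t,p}B\chi_{t,p}\,dp$. Moreover $\chi_1=\phi\otimes\phi$, so that
\begin{equation}\label{eq:antiwick}
\Phi_1B=\int\langle\phi_p,B\phi_p\rangle\,\phi_p\otimes\phi_p\,dp .
\end{equation}
\item If $\tau=2t/(1+t^2)$, then $\chi_t^2=(\tau/t)^d\chi_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $p\mapsto(\sfS_pA)^*v=\int e^{-i[p,g]}\overline{f(g)}\,U_g^*v\,dg$ is a unitary Fourier transform of $g\mapsto\overline{f(g)}\,U_g^*v$. Apply Plancherel's theorem to $\int\langle(\sfS_pA)^*v,B(\sfS_pA)^*v\rangle\,dp$.

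(b) The first formula is (a), because $t^{-d}e^{-|g|^2/(2t)}dg$ is the law of $\sqrt t\,(Z,Z')$. Integrating in $\xi$ shows that $\chi_t$ has kernel $(\pi t)^{-d/2}\exp(-|x-y|^2/(4t)-t|x+y|^2/4)$. At $t=1$ this is $\phi(x)\phi(y)$.

(c) Multiply the two integrals and write their variables as $g/2\pm p$. The coefficient of $U_g$ in $\chi_t^2$ is
\[
t^{-2d}e^{-|g|^2/(8t)}\int e^{-|p|^2/(2t)+i[p,g]/2}\,dp=t^{-d}e^{-|g|^2(1+t^2)/(8t)}=t^{-d}e^{-|g|^2/(4\tau)}.\qedhere
\]
\end{proof}

\subsection{Stable Weights}
We now show that Assumption~\ref{ass:main} (i) alone makes $\Sigma$ behave like multiplication by the function $w$ on phase space. Put $w^-(p):=\langle\phi_p,\Sigma^{-1}\phi_p\rangle$.

\begin{lemma}\label{lem:husimi}
Suppose that Assumption~\ref{ass:main} (i) holds and that $\omega(g)\le e^{K(1+2r|g|)}$ for all $g$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\int w(p)\,\phi_p\otimes\phi_p\,dp\asymp\Sigma$ and $\int w^-(p)\,\phi_p\otimes\phi_p\,dp\asymp\Sigma^{-1}$;
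\item $1\le w(p)w^-(p)\lesssim1$;
\item $w(p+g)\le\omega(g)w(p)$;
\item $\int w(p)^{-1}\phi_p\otimes\phi_p\,dp\lesssim\Sigma^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:antiwick}, the integrals in (a) are $\Phi_1\Sigma^{\pm1}$, so (a) follows by averaging \eqref{eq:stab}. The lower bound in (b) is Cauchy--Schwarz. For the upper bound, use that $\chi_{1,p}=\phi_p\otimes\phi_p$ has rank one:
\[
\sqrt{w(p)w^-(p)}=\|\Sigma^{-1/2}\chi_{1,p}\Sigma^{1/2}\|\le\int e^{-|g|^2/4}\omega(g)^{1/2}dg\lesssim1 .
\]
For (c), note that $w(p+g)=\langle\phi_p,(\sfS_{-g}\Sigma)\phi_p\rangle$. Part (d) follows from $1/w\le w^-$ and (a).
\end{proof}

The next estimate is what removes the condition number from Proposition~\ref{prop:noise}. By \eqref{eq:stab}, whitening is harmless for a superposition of small shifts in operator norm. We need the same statement in Hilbert--Schmidt norm, where each $U_g$ has infinite norm and the triangle inequality is useless.

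\begin{lemma}\label{lem:HS}
Under Assumption~\ref{ass:main} (i), if $A=\int f(g)U_g\,dg$ with $f\in L_1\cap L_2$, then
\[
\tr(\Sigma^{-1}A\Sigma A^*)\lesssim\int|f(g)|^2\omega(g)\,dg .
\]
\end{lemma}

\begin{proof}
The statement is invariant under dilations. Since $\lambda\le\ell$, we may assume $\ell=1/\lambda\ge1$, and then Lemma~\ref{lem:husimi} applies. By its part (a), followed by (b) and (c),
\[
\tr(\Sigma^{-1}A\Sigma A^*)\lesssim\iint w^-(p+k)\,w(p)\,|\langle\phi_{p+k},A\phi_p\rangle|^2\,dp\,dk
\lesssim\iint\omega(k)\,|\langle\phi_k,(\sfS_{-p}A)\phi\rangle|^2\,dp\,dk .
\]
By Lemma~\ref{lem:identities} (a) with $B=\phi\otimes\phi$, the integral over $p$ equals $\omega(k)\int|f(g)|^2e^{-|k-g|^2/2}\,dg$. It remains to use $\omega(k)\le\omega(g)\omega(k-g)$ and to integrate over $k$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We perturb a smooth background operator in two ways. One family of perturbations points in many directions within a single region of phase space, and the other visits many regions. Throughout, $\kappa:=M^{1/d}$.

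\begin{lemma}\label{lem:families}
There is a real operator $0\prec B\preceq I$ with $\tr B\lesssim M$ and $\|(\sfS_g-\id)^rB\|\lesssim(|g|/\sqrt\kappa)^r$ that has the following property. In each of the two cases below, there are $J\ge16$ real operators $0\preceq A_j\preceq I$ such that, with $F_j:=B^{-1/2}A_jB^{-1/2}$,
\[
\|A_j-A_{j'}\|\ge\tfrac12\ \ (j\ne j'),\qquad\|(\sfS_g-\id)^rA_j\|\lesssim(|g|/\sqrt\tau)^r,\qquad\|F_j\|\lesssim1 .
\]
\begin{enumerate}[label=(\Alph*)]
\item If $1/\kappa\le\tau\le1$, they can be chosen with $\tr F_j\lesssim1$ and $\log J\gtrsim\tau^{-d}$.
\item If $0<\tau\le\sqrt\kappa$, they can be chosen with $\tr F_j\lesssim(\tau\vee1)^d$ and $\log J\gtrsim\log M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded real function $b$, let $\Op(b)=\int b(p)\,\phi_p\otimes\phi_p\,dp$. This map preserves order, and $\Op(1)=I$ by \eqref{eq:antiwick}. It satisfies $\sfS_g\Op(b)=\Op(b(\cdot-g))$, so finite differences of $\Op(b)$ are bounded by those of $b$. If $b$ is even in $\xi$, then $\Op(b)$ is real.

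Fix a large constant $c_2$, then a larger constant $c_3$, and put $\kappa'=c_3\kappa$. Let $B=\Op(b)$ with $b(p)=e^{-|p|^2/(2\kappa')}$. Then $\tr B=(\kappa')^d$, and the difference bound holds. The squared coefficients of $\phi_p$ in the Hermite basis form a product of Poisson laws with total mean $|p|^2/2$, and $B$ is diagonal in this basis, with eigenvalue $(1+1/\kappa')^{-k-d}$ in total degree $k$ \cite{Dau,Fol}. Consequently,
\begin{equation}\label{eq:Binv}
\|B^{-1/2}\phi_p\|^2=(1+1/\kappa')^de^{|p|^2/(2\kappa')} .
\end{equation}

\textit{Case (A):} Let $\mathcal E$ be the real span of the Hermite functions of degree at most $\bar k=\lceil c_2/\tau\rceil\le\kappa'$, so that $\dim\mathcal E\ge\bar k^d/d!$. The set $\{v:|\langle v,v_0\rangle|>1/2\}$ has measure at most $2e^{-\dim\mathcal E/8}$ on the unit sphere of $\mathcal E$. A greedy choice therefore gives $J\ge\frac12e^{\dim\mathcal E/8}$ unit vectors $v_j$ with $|\langle v_j,v_{j'}\rangle|\le1/2$. Take $A_j=v_j\otimes v_j$. Separation is clear, and $\|F_j\|=\tr F_j=\|B^{-1/2}v_j\|^2\lesssim1$. We have $U_{tg}=e^{itL}$ with $L=\xi\cdot x+iz\cdot\nabla$, and the Hermite recurrences give $\|L^kv_j\|\lesssim(|g|\bar k^{1/2})^k$ for $k\le r$. So the $r$th derivative of $t\mapsto\sfS_{tg}A_j$ has norm $\lesssim(|g|/\sqrt\tau)^r$.

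\textit{Case (B):} Let $R=c_2\sqrt{\tau\vee1}$ and $J=\lfloor\sqrt{\kappa'}/(6R)\rfloor$. For large $c_3$ we have $J\ge16\kappa^{1/4}$. Fix a smooth radial function $b_0$ with $\mathbf 1_{|p|\le1}\le b_0\le\mathbf 1_{|p|\le2}$. For $1\le j\le J$, put
\[
p_j=(4Rje_1,0),\qquad b_j=b_0((\cdot-p_j)/R),\qquad A_j=\Op(b_j).
\]
The difference bound follows from that for $b_j$. Since $\langle\phi_{p_j},A_{j'}\phi_{p_j}\rangle=\E\,b_{j'}(p_j+(Z,Z'))$, this number is at least $3/4$ for $j'=j$ and at most $1/4$ otherwise, when $c_2$ is large. Each $b_j$ is supported in $\{|p|\le\sqrt{\kappa'}\}$, so $b_j\le e^{1/2}b$ and $\|F_j\|\le e^{1/2}$. By \eqref{eq:Binv}, $\tr F_j\lesss\int b_j\,dp\lesssim R^{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bound follows from Theorem~\ref{thm:upper}, or from the zero estimator when $\eps_*>1$. For the lower bound, let $\eps=1\wedge\eps_*\ge\Ne^{-\theta}$. Dilate so that $\ell\eps^{1/\beta}=\eps^{1/\alpha}/\lambda=:\sqrt\tau$.

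\textit{Choosing the family:} We have $\tau^d=(\ell/\lambda)^d\eps^{d/\alpha+d/\beta}$ and $\eps^{-d/\alpha-d/\beta}\le\Ne$. Hence $\tau^{\pm d}\le\Ne$ and $\ell^{2d},\lambda^{-2d}\le\Ne^2$. Because $M\ge\Ne^2$, this gives
\[
\kappa^{-1/2}\le\tau\le\kappa^{1/2},\qquad\ell\le\sqrt\kappa,\qquad1/\lambda\le\sqrt\kappa .
\]
If $\eps$ is at most the bracket in \eqref{eq:rate}, then \eqref{eq:NV} gives $N\eps^2(\tau\vee1)^d\le\log M$, and we use family (B). Otherwise $\eps=\Ne^{-\theta}$ and $N\eps^2\tau^d=1$. We then use family (A) if $\tau\le1$ and family (B) if $\tau>1$. In all cases,
\begin{equation}\label{eq:fano}
N\eps^2\,\tr F_j\lesssim\log J .
\end{equation}

\textit{Membership in $\mathcal C$:} For small constants $c_4,c_5\le1/2$, let $C_j=c_4\gamma(B+c_5\eps A_j)$. Then $\gamma I\preceq\Sigma_j\preceq2\gamma I$, which gives (i). Since $A_j\lesssim B$, we have $\tr C_j/\gamma\lesssim c_4M$, which gives (iii). For $|z|\le\ell$, using $\beta\le r$ and $\|A_j\|\le1$,
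\[
\|(\sfS_{(z,0)}-\id)^rC_j\|_{\Sigma_j}\lesssim c_4\Bigl[\Bigl(\frac{|z|}{\sqrt\kappa}\Bigr)^r+\eps\Bigl(1\wedge\frac{|z|}{\sqrt\tau}\Bigr)^r\Bigr]\le2c_4\Bigl(\frac{|z|}\ell\Bigr)^\beta .
\]
Modulations are handled in the same way, so (ii) holds when $c_4$ is small.

\textit{Testing:} We have $C_j=c_4\gamma B^{1/2}(I+c_5\eps F_j)B^{1/2}$, and $x-\log(1+x)\le x^2/2$ for $x\ge0$. So the Kullback--Leibler divergence of $N$ samples under $C_j$ from $N$ samples under $c_4\gamma B$ is at most $\frac14Nc_5^2\eps^2\|F_j\|\tr F_j$. By \eqref{eq:fano}, this is at most $\frac14\log J$ when $c_5$ is small. By Fano's inequality and $J\ge16$, any estimator of $j$ has average error probability at least $1/2$. Since $\|C_j-C_{j'}\|\ge c_4c_5\gamma\eps/2$ and $\|\cdot\|_{\Sigma_j}\ge\|\cdot\|/(2\gamma)$, the minimax risk is $\gtrsim\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localization}]
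The upper bound is \eqref{eq:KL} for the vectors $\Sigma^{-1/2}u_n$, or the zero estimator. For the lower bound, dilate so that $\lambda=\sqrt\kappa$. Take $\eps=1\wedge\sqrt{M/N}$ and family (A) with $\tau=1/\kappa$, and define $C_j$ as above. Conditions (i) and (iii) hold as before. For $\lambda|\xi|\le1$, both $|\xi|/\sqrt\kappa$ and $|\xi|/\sqrt\tau$ are at most $\lambda|\xi|$, so the second inequality of (ii) holds. Finally, $N\eps^2\le M=\tau^{-d}$ gives \eqref{eq:fano}, and the testing step is unchanged.
\end{proof}

\section{Error Analysis for Nonstationary Weighted Covariance Models}\label{sec:models}

In this section constants may also depend on $s$ and $K_0$. Let $c_\lambda(\xi)=(1+\lambda^2|\xi|^2)^{-s}$.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
It suffices to prove (i) and (ii) as quadratic form inequalities with $C$ in place of $\Sigma$, because $\sfS_gI=I$. In both parts $\|C_0^{-1/2}f\|\asymp\|f\|_{s,\lambda}$. The Leibniz rule and interpolation therefore give, for multiplication by a function $\zeta$,
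\[
\|C_0^{-1/2}\zeta\,C_0^{1/2}\|\lesssim\max_{|\mu|\le\lceil s\rceil}\lambda^{|\mu|}\|\partial^\mu\zeta\|_\infty .
\]
Let $\zeta_z=\sigma(\cdot-z)/\sigma$. By \eqref{eq:psi} and $\lambda\le\ell$,
\begin{equation}\label{eq:mult}
\|C_0^{-1/2}(\partial_z^{\mu}\zeta_z)\,C_0^{1/2}\|\lesssim\ell^{-|\mu|}e^{c|z|/\ell},\qquad|\mu|\le r .
\end{equation}
Moreover, $\sfS_gC=\sigma\,\zeta_z(\sfS_gC_0)\zeta_z\,\sigma$, and conjugation by $\sigma$ preserves the order $\preceq$.

\textit{Part (a):} Here $C_0$ is translation invariant. By \eqref{eq:mult}, the derivatives of order $k\le r$ of $z\mapsto C_0^{-1/2}\zeta_zC_0\zeta_zC_0^{-1/2}$ have norm $\lesssim\ell^{-k}e^{2c|z|/\ell}$. This gives (i) and (ii) for translations. A modulation replaces the symbol $c_\lambda$ by $c_\lambda(\cdot-\xi)$, and
\[
|\partial^\mu c_\lambda(\xi'-\xi)|\lesssim\lambda^{|\mu|}(1+\lambda|\xi|)^{2s}c_\lambda(\xi'),\qquad|\mu|\le r .
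\]
This gives (i) and (ii) for modulations, and (i) for general $g$ follows by composition.

We turn to Assumption~\ref{ass:nofloor}. The case $r=1$ shows that $\sfS_gC\preceq(1+c|g|_*)C$ for $|g|_*\le1$. Iterating gives $\sfS_gC\preceq e^{c|g|_*}C$ for all $g$. The function $\bar w(z,\xi)=\sigma(z)^2c_\lambda(\xi)$ satisfies the two gradient bounds. For the window of width $h=\sqrt{\lambda\ell}$, commuting $U_p$ to the left and rescaling by $h$ shows that the ratio in Assumption~\ref{ass:nofloor} equals $\|\mathfrak m(-i\nabla)f\|^2$, where
\[
f(y)=\frac{\sigma(z+hy)}{\sigma(z)}\,\pi^{-d/4}e^{-|y|^2/2},\qquad\mathfrak m(k)^2=\frac{c_\lambda(\xi+k/h)}{c_\lambda(\xi)} .
\]
Put $t=h/\ell=\lambda/h=\sqrt{\lambda/\ell}$. By \eqref{eq:psi}, $|\,\|f\|-1|\lesssim t$ and $\|f\|_{H^{\lceil s\rceil}}\lesssim1$. Also, $|\mathfrak m(k)-1|\le(1+t|k|)^s-1\lesssim t(1+|k|)^{\lceil s\rceil}$. Hence the ratio is $1+O(t)$.

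\textit{Part (b):} A translation shifts the coefficients of $\mathfrak a$, and a modulation replaces $\partial$ by $\partial+i\xi$. By coercivity, $\mathfrak a(U_gf)\le(1+c|g|_*)\,\mathfrak a(f)$ for $|g|_*\le1$. Iterating and inverting gives $\sfS_gC_0\preceq e^{c|g|_*}C_0$ for all $g$. By \eqref{eq:mult} and $\zeta_0=1$, we also have $\zeta_zC_0\zeta_z\preceq e^{c|z|/\ell}C_0$. Thus $\sfS_gC\preceq e^{2c|g|_*}C$ for all $g$, which implies (i) and (ii) with $r=\alpha=\beta=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
The function $\psi=\lambda^{-a}\psi_0$ satisfies the hypotheses of Theorem~\ref{thm:models} (a) with $\ell=\lambda^a$, for every fixed $r$. The scalar factor $\lambda^d$ does not affect the conclusions of that theorem, and $\Ne=N\lambda^{-d(1-a)}$. Part (a) is Theorem~\ref{thm:nofloor} with $\delta=\lambda^d$. For part (b), we have $\tr C\lesssim\int\sigma^2\le\exp(c\lambda^{-a})$, so we can take $\log M\asymp\lambda^{-a}$. Choose $\alpha=\beta=r$ so large that $\theta\ge\theta_0$. Apply Theorem~\ref{thm:upper}, noting that $\eps_*\le(\log M/\Ne)^\theta$ and that $d-(d+1)a>0$.
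\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have identified the minimax rate for estimating a nonstationary covariance operator in relative error. The range of the marginal variance and of the spectrum affects the rate only through $\log M$. What matters is the ratio between the distance over which the statistics change and the distance over which the process decorrelates. Several questions remain open.
\begin{itemize}
\item \textit{Optimal rates without a floor}: The bound in Theorem~\ref{thm:nofloor} contains a term $\sqrt{\lambda/\ell}$ that does not vanish as $N\to\infty$, and we have not proved a matching lower bound for $\gamma=0$. Frequency-dependent windows in the regime $V<1$ may remove this term.
\item \textit{Unknown lengthscales and boundaries}: Theorem~\ref{thm:adaptive} adapts to $\alpha$ and $\beta$, but needs values of $\lambda,\ell,K,M$ for which Assumption~\ref{ass:main} (i) and (iii) hold. Adapting to lengthscales that vary strongly across the domain, and estimating up to a boundary without a collar, both call for local window selection.
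\item \textit{Other processes}: Our proofs use Gaussianity only through \eqref{eq:KL}, \eqref{eq:LM} and a fourth moment bound. It would be useful to identify non-Gaussian models that satisfy them. We have also not verified Assumption~\ref{ass:main} for weighted squared exponential kernels, where the effective lengthscale should depend on $\gamma$.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ACSW1} O.~Al-Ghattas, J.~Chen, D.~Sanz-Alonso, and N.~Waniorek. Covariance operator estimation: sparsity, lengthscale, and ensemble Kalman filters. arXiv:2310.16933, 2023.
\bibitem{ACSW2} O.~Al-Ghattas, J.~Chen, D.~Sanz-Alonso, and N.~Waniorek. Optimal estimation of structured covariance operators. arXiv:2408.02109, 2024.
\bibitem{AS} O.~Al-Ghattas and D.~Sanz-Alonso. Covariance operator estimation via adaptive thresholding. arXiv:2405.18562, 2024.
\bibitem{Bea} R.~Beals. Characterization of pseudodifferential operators and applications. \emph{Duke Math. J.}, 44, 1977.
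\bibitem{BD} L.~Berre and G.~Desroziers. Filtering of background error variances and correlations by local spatial averaging: a review. \emph{Mon. Weather Rev.}, 138, 2010.
\bibitem{BL} P.~J. Bickel and E.~Levina. Covariance regularization by thresholding. \emph{Ann. Statist.}, 36, 2008.
\bibitem{BC} M.~Buehner and M.~Charron. Spectral and spatial localization of background-error correlations for data assimilation. \emph{Q. J. R. Meteorol. Soc.}, 133, 2007.
\bibitem{BMR} C.~Butucea, A.~Meister, and A.~Rohde. Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise. arXiv:2410.05751, 2024.
\bibitem{CL} T.~T. Cai and W.~Liu. Adaptive thresholding for sparse covariance matrix estimation. \emph{J. Amer. Statist. Assoc.}, 106, 2011.
\bibitem{CRZ} T.~T. Cai, Z.~Ren, and H.~H. Zhou. Optimal rates of convergence for estimating Toeplitz covariance matrices. \emph{Probab. Theory Related Fields}, 156, 2013.
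\bibitem{CZZ} T.~T. Cai, C.-H. Zhang, and H.~H. Zhou. Optimal rates of convergence for covariance matrix estimation. \emph{Ann. Statist.}, 38, 2010.
\bibitem{CS} J.~Chen and D.~Sanz-Alonso. Precision and Cholesky factor estimation for Gaussian processes. arXiv:2412.08820, 2024.
\bibitem{Cor} H.~O. Cordes. On pseudodifferential operators and smoothness of special Lie-group representations. \emph{Manuscripta Math.}, 28, 1979.
\bibitem{Dah} R.~Dahlhaus. Fitting time series models to nonstationary processes. \emph{Ann. Statist.}, 25, 1997.
\bibitem{Dau} I.~Daubechies. Time-frequency localization operators: a geometric phase space approach. \emph{IEEE Trans. Inform. Theory}, 34, 1988.
\bibitem{DZ} X.~Ding and Z.~Zhou. Estimation and inference for precision matrices of nonstationary time series. \emph{Ann. Statist.}, 48, 2020.
\bibitem{DMS} D.~L. Donoho, S.~Mallat, and R.~von Sachs. Estimating covariances of locally stationary processes: rates of convergence of best basis methods. Technical report, Stanford University, 1998.
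\bibitem{DLS} M.~D\"orfler, F.~Luef, and E.~Skrettingland. Local structure and effective dimensionality of time series data sets. \emph{Appl. Comput. Harmon. Anal.}, 2024.
\bibitem{Fol} G.~B. Folland. \emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.
\bibitem{GL} A.~Goldenshluger and O.~Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39, 2011.
\bibitem{GT} K.~Gr\"ochenig and J.~Toft. Isomorphism properties of Toeplitz operators and pseudo-differential operators between modulation spaces. \emph{J. Anal. Math.}, 114, 2011.
\bibitem{HHKS} H.~Harbrecht, L.~Herrmann, K.~Kirchner, and C.~Schwab. Multilevel approximation of Gaussian random fields: covariance compression, estimation, and spatial prediction. \emph{Adv. Comput. Math.}, 2024.
\bibitem{KL} V.~Koltchinskii and K.~Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli}, 23, 2017.
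\bibitem{LPS} M.~Lassas, L.~P\"aiv\"arinta, and E.~Saksman. Inverse scattering problem for a two dimensional random potential. \emph{Comm. Math. Phys.}, 279, 2008.
\bibitem{LM} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28, 2000.
\bibitem{LRL} F.~Lindgren, H.~Rue, and J.~Lindstr\"om. An explicit link between Gaussian fields and Gaussian Markov random fields: the stochastic partial differential equation approach. \emph{J. R. Stat. Soc. Ser. B}, 73, 2011.
\bibitem{MPZ} S.~Mallat, G.~Papanicolaou, and Z.~Zhang. Adaptive covariance estimation of locally stationary processes. \emph{Ann. Statist.}, 26, 1998.
\bibitem{NS} M.~H. Neumann and R.~von Sachs. Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. \emph{Ann. Statist.}, 25, 1997.
\bibitem{Ste} M.~L. Stein. \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer, 1999.
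\bibitem{Wer} R.~Werner. Quantum harmonic analysis on phase space. \emph{J. Math. Phys.}, 25, 1984.
\end{thebibliography}

\end{document}
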